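\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=30mm]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Eu}{\operatorname{Eu}}

\title{Whitney Strata and Lipschitz Geometry of Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giles Flores and Teissier asked whether a bi-Lipschitz homeomorphism of
complex analytic spaces must respect their minimal Whitney
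stratifications. We prove that it does, in every dimension, when one of
the two spaces has toric singularities, normal or not. To this end we
compute the minimal Whitney stratification of a toric variety from its
semigroup. We also show that an affine variety is a cone if it is
bi-Lipschitz homeomorphic to an irreducible cone with no odd
intersection cohomology at the vertex. For seminormal toric varieties,
the strata are determined by the topology.
\end{abstract}

\maketitle

\section*{Introduction}

We work over $\C$. Analytic spaces are reduced, and a \emph{cone} is a
subset of $\C^N$ invariant under nonzero scalars. Distances are outer
distances, induced by a local embedding in $\C^N$. Different embeddings
give locally bi-Lipschitz equivalent metrics. By a theorem of Teissier
\cite{Te}, a pure-dimensional analytic space has a minimal Whitney
stratification, and the word \emph{stratum} will refer to it. Giles
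Flores and Teissier \cite{GT} ask whether a bi-Lipschitz homeomorphism
must send strata to strata. The obstacle is that the strata are detected
by the multiplicities of polar varieties, and a bi-Lipschitz map can
change these numbers.

The case of the open strata is the theorem that Lipschitz regular points
are smooth. It was proved by Birbrair--Fernandes--L\^e--Sampaio
\cite{BFLS} for subanalytic maps and by Sampaio \cite{Sam} in general,
building on Prill's theorem on cones \cite{Pr}. For surfaces,
Neumann--Pichon \cite{NP} related Lipschitz geometry to equisingularity,
and Fern\'andez de Bobadilla--Fernandes--Sampaio \cite{BFS} proved that
the multiplicity is invariant. From dimension three on it is not, by
Birbrair--Fernandes--Sampaio--Verbitsky \cite{BFSV}. Their
counterexamples are cones over $\PP^1\times\PP^1$, so they are toric.

On a toric variety the orbits form a Whitney stratification \cite{GKZ}.
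It is the one used in computations of Euler obstructions \cite{MT} and
of stratified projections \cite{EHT}, but it need not be minimal, as is
pointed out in \cite{BB}. For normal toric varieties, the partitions by
analytic type and by orbits of automorphisms are described by
W\l odarczyk \cite{Wl} and Arzhantsev--Bazhov \cite{AB}. We know of no
earlier description of the minimal Whitney stratification.

Let $\Gamma$ be a finitely generated submonoid of a lattice $M$, with
$\Z\Gamma=M$, and put $X_\Gamma=\Spec\C[\Gamma]$. A space has
\emph{toric singularities} if it is locally isomorphic to open subsets
of such varieties. Our main result answers the question for these
spaces.

\begin{maintheorem}\label{thm:lip}
Let $X$ have toric singularities, let $X'$ be any complex analytic
space, and let $h\colon X\to X'$ be a locally bi-Lipschitz
homeomorphism. Then $h$ maps each stratum of $X$ onto a stratum of $X'$.
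\end{maintheorem}

The map $h$ is not assumed to be subanalytic. We do not settle the
question when neither space has toric singularities.

The proof requires the strata of $X_\Gamma$. Put $C=\R_{\geq0}\Gamma$.
For a face $F$ of $C$, write $\Gamma_F=\Gamma\cap F$ and
$M_F=\Z\Gamma_F$. Let $O_F$ be the corresponding orbit and $X_F$ its
closure. We call faces $F\subset G$ \emph{adjacent} if
$\dim G=\dim F+1$.

\begin{maintheorem}\label{thm:strata}
For adjacent faces $F\subset G$, the orbits $O_F$ and $O_G$ lie in the
same stratum if and only if the following conditions hold:
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item exactly one facet $H$ of $C$ contains $F$ but not $G$;
\item there is $\gamma\in\Gamma_G$ such that
      $M_K=M_{K\cap H}\oplus\Z\gamma$ for every face $K\supseteq G$;
\item $\Gamma\setminus K\subseteq\conv(\Gamma_H\setminus K)+\R K$ for
      every face $K\supseteq G$.
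\end{enumerate}
Two arbitrary orbits lie in the same stratum if and only if their faces
are joined by a chain of such pairs.
\end{maintheorem}

The first two conditions make $X_\Gamma$ a topological product near
$O_F$, with the character $\chi^\gamma$ as a coordinate. The third says
that, after projection along any $K\supseteq G$, the semigroups $\Gamma$
and $\Gamma_H$ have the same Newton polyhedron.

To control the arbitrary space $X'$ we prove a rigidity theorem for
cones. It is the step that uses Hodge theory.

\begin{maintheorem}\label{thm:cone}
Let $\Sigma$ be an irreducible algebraic cone whose rational local
intersection cohomology at the vertex vanishes in odd degrees. Let
$W\subseteq\C^N$ be a closed analytic set, and let
$\phi\colon\Sigma\to W$ be a bi-Lipschitz homeomorphism with
$\phi(0)=0$. Then $W$ is a cone.
\end{maintheorem}

For seminormal varieties (W3) is automatic, and the metric can be
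forgotten.

\begin{maincorollary}\label{cor:sn}
A homeomorphism between open subsets of seminormal affine toric
varieties maps strata onto strata. The strata of such a variety are the
connected components of the loci where the local topological type is
constant. The local analytic type is also constant on them.
\end{maincorollary}

Section~\ref{sec:limits} relates the Whitney conditions to limits of
rescaled sets. Section~\ref{sec:orbits} compares adjacent orbits and
proves Theorem~\ref{thm:strata}. Theorem~\ref{thm:cone} is proved in
Section~\ref{sec:cones}, and Section~\ref{sec:maps} deduces
Theorem~\ref{thm:lip} and Corollary~\ref{cor:sn}.

\section{Stratifications, normal cones, and rescaled limits}
\label{sec:limits}

Here we assemble the general tools. We show that rescaling a space along
a stratum produces a cone. We then attach Betti numbers to a sequence of
rescalings, and use them to test the Whitney conditions.

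Strata are connected, and $X^{(k)}$ denotes the union of those of
dimension at most $k$. It is a closed analytic set. We use four known
results.
\begin{enumerate}[label=(\Alph*)]
\item Each connected piece of any Whitney stratification lies in a
stratum. The sets $X^{(k)}$ are compatible with isomorphisms and with
restriction to open subsets \cite[Chapter~VI]{Te}.
\item Whitney's condition (b) for a pair $(S,Y)$ follows from Verdier's
condition: locally along $Y$, one has
$\operatorname{dist}(v,T_pS)\leq c|p-y|$ for $p\in S$, $y\in Y$ and unit
vectors $v\in T_yY$ \cite{V1}.
\item A Whitney stratification is locally topologically trivial along
each of its pieces \cite{Ma}.
\item An analytic germ that is bi-Lipschitz homeomorphic to a smooth
germ is smooth \cite{Sam}. Hence bi-Lipschitz homeomorphisms preserve
irreducible components.
\end{enumerate}

For subsets of $\C^N$ we write $Z_j\to Z$ if every point of $Z$ is a
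limit of points $z_j\in Z_j$, and every accumulation point of such a
sequence lies in $Z$. Let $\mathcal Z$ be analytic of pure dimension
$d+l$ near $\C^N\times\{0\}\subset\C^N\times\C^l$. Then
\begin{equation}\label{eq:open}
 \dim\mathcal Z_0\leq d\quad\Longrightarrow\quad
 \mathcal Z_b\to\mathcal Z_0\ \text{ as }b\to0,
\end{equation}
because the projection to $\C^l$ is open along $\mathcal Z_0$. For $l=1$
this applies to the closure of a family over $b\neq0$. In particular,
the translates of an algebraic set of pure dimension $d$ by a
one-parameter subgroup of $(\C^*)^N$ converge. Their limit is algebraic,
and is empty or of pure dimension $d$.

\begin{lemma}\label{lem:hironaka}
Let $Y$ be a stratum of $X\subseteq\C^N$, let $y_j\to x$ in $Y$, and let
$t_j\to0^+$. Then $t_j^{-1}(X-y_j)$ converges to an algebraic cone. If
$Y=\{z=0\}$ in coordinates $(u,z)\in\C^k\times\C^{N-k}$, this cone is
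$\C^k\times\Lambda_0$, where $\Lambda_0$ is the fibre at $x$ of the
normal cone of $Y$ in $X$. Moreover $t_j^{-1}X_{y_j}\to\Lambda_0$, where
$X_y$ is the fibre of $X$ over $y\in Y$.
\end{lemma}

\begin{proof}
A holomorphic change of coordinates acts on such limits through its
derivative at $x$, so we may assume that $Y=\{z=0\}$. The closure of
$\{(z,u,t):t\neq0,\ (u,tz)\in X\}$ has fibre $\Lambda_0$ over $(x,0)$.
By Hironaka's theorem \cite{Hi}, the fibres of the normal cone along a
Whitney stratum have dimension $\dim X-k$. Thus \eqref{eq:open} gives
the last assertion. The others follow, since the slice of
$t_j^{-1}(X-y_j)$ over $w\in\C^k$ is $t_j^{-1}X_{y_j+t_jw}$.
\end{proof}

The next lemma is the compactness argument of \cite{Sam}.

\begin{lemma}\label{lem:ascoli}
Let $Z_j\to Z$ and $Z'_j\to Z'$. Let $h_j\colon Z_j\to Z'_j$ be
uniformly bi-Lipschitz bijections with $h_j(0)=0$. Then a subsequence
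converges to a bi-Lipschitz bijection $Z\to Z'$ fixing $0$.
\end{lemma}

\begin{proof}
Extend $h_j$ and $h_j^{-1}$ to the ambient spaces with a common
Lipschitz constant. By Arzel\`a--Ascoli, both converge locally uniformly
along a subsequence. The limits restrict to mutually inverse maps
between $Z$ and $Z'$.
\end{proof}

The limit set does not retain enough information to detect the Whitney
conditions. For a sequence $\mathbf Z=(Z_j)$ and a point $v$, we
therefore put
\[
 b_i(\mathbf Z,v)=\sup_{\varepsilon>0}\ \inf_{0<\delta<\varepsilon}\
 \limsup_j\ \operatorname{rk}\bigl(H_i(Z_j\cap B(v,\delta))\to
 H_i(Z_j\cap B(v,\varepsilon))\bigr).
\]

\begin{lemma}\label{lem:betti}
Let $f_j$ be homeomorphisms between open subsets of $Z_j$ and $Z'_j$.
Suppose that for every $\varepsilon>0$ there is $\delta>0$ such that,
for large $j$, the map $f_j$ sends all of $Z_j\cap B(v,\delta)$ into
$B(v',\varepsilon)$, and $f_j^{-1}$ sends all of $Z'_j\cap B(v',\delta)$
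into $B(v,\varepsilon)$. Then $b_i(\mathbf Z,v)=b_i(\mathbf Z',v')$.
\end{lemma}

\begin{proof}
Given $\varepsilon$, choose $\varepsilon'$ so that $f_j^{-1}$ sends
$Z'_j\cap B(v',\varepsilon')$ into $B(v,\varepsilon)$. Given
$\delta'<\varepsilon'$, choose $\delta$ so that $f_j$ sends
$Z_j\cap B(v,\delta)$ into $B(v',\delta')$. For large $j$, the inclusion
with radii $(\delta,\varepsilon)$ factors through the one with radii
$(\delta',\varepsilon')$. This gives one inequality, and the other is
symmetric.
\end{proof}

Suppose now that $X\subseteq\C^N$ and that $X^{(k)}$ coincides near $0$
with $Y=\{z=0\}\cong\C^k$. Let $y(\tau)$ be a holomorphic arc in $Y$
with $y(0)=0$, and let $m\geq1$. For a constructible function $\alpha$
on $X$, let $\sigma\alpha$ be the nearby-cycle function at $\tau=0$ of
$(v,\tau)\mapsto\alpha(y(\tau)+\tau^mv)$. It is a constructible function
on $\C^N$. If $Z\subseteq X$ is analytic, then $\sigma1_Z(v)$ is the
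Euler characteristic of a Milnor fibre. The homotopy type of this fibre
does not depend on the small radius used, so for any $\tau_j\to0^+$,
\begin{equation}\label{eq:euler}
 \sigma1_Z(v)=\sum_i(-1)^ib_i(\mathbf Z,v),\qquad
 Z_j=\tau_j^{-m}\bigl(Z-y(\tau_j)\bigr).
\end{equation}

\begin{proposition}\label{prop:test}
Assume that $\sigma1_{\overline S}$ is invariant under scalars for every
arc $y$, every $m$, and every stratum $S$ of dimension greater than $k$.
Then all the pairs $(S,Y)$ satisfy condition \textup{(b)} at $0$.
\end{proposition}

\begin{proof}
Consider the triples $(p,[\xi],[z])$, where $p=(u,z)\in S$ and $\xi$ is
conormal to $S$ at $p$. Their closure is analytic. If $\xi$ vanishes on
$Y+\C(0,z)$ at each point of this closure over $0$, then (b) holds.
Suppose that (b) fails. Curve selection then gives holomorphic arcs
$p(\tau)=(u(\tau),\tau^mz_0+\cdots)$ and $\xi(\tau)$, with $p(0)=0$ and
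$z_0\neq0$, and a vector $v=(w,z_0)$ such that
$\langle\xi(0),v\rangle\neq0$. Put $y(\tau)=(u(\tau)-\tau^mw,0)$, so that
$\tau^{-m}(p(\tau)-y(\tau))\to v$.

By Sabbah's specialization theorem \cite[Section~4]{Sab}, the
characteristic cycle of $\sigma\Eu_{\overline S}$ is, up to sign, the
special fibre of the relative conormal space of the family
$\tau^{-m}(\overline S-y(\tau))$. Its support therefore contains
$(v,\xi(0))$.

The local Euler obstruction $\Eu_{\overline S}$ is constant on Whitney
strata \cite{BS}. Away from $Y$ it is thus a linear combination of the
functions $1_{\overline{S_1}}$ with $\dim S_1>k$. Hence
$\sigma\Eu_{\overline S}$ is invariant under scalars on
$\C^N\setminus Y$. Over this open set its characteristic cycle consists
of conormal spaces of cones, and on these the pairing
$\langle\xi,v\rangle$ vanishes. Since $v\notin Y$, this is a
contradiction.
\end{proof}

\section{Adjacent orbits and projected semigroups}
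\label{sec:orbits}

We turn to $X=X_\Gamma$. We first prove that (W1)--(W3) are sufficient.
We then obtain (W1) and (W2) from a submersion property, and show that a
failure of (W3) is visible in a rescaled limit.

The torus is connected, so by (A) it preserves each stratum. A stratum
is therefore an invariant open subset of some $X_K$, and we call $K$ its
\emph{top face}. If it contains $O_J$, it contains the orbits of all
faces between $J$ and $K$. Recall also that $X_K$ is smooth along $O_J$
exactly when $\Gamma_K+M_J$ has the form
$M_J\oplus\N e_1\oplus\dots\oplus\N e_r$.

Fix adjacent faces $F\subset G$. Replacing $\Gamma$ by $\Gamma+M_F$
replaces $X$ by an open neighbourhood of $O_F$ and does not affect
(W1)--(W3). We thus assume that $F$ is the smallest face of $C$. The
identity $x_F$ of the torus $O_F$ then lies in the closure of every
orbit.

Assume (W1) and take $\gamma\in G\setminus F$. Let $\nu$ be the linear
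form with $\nu(H)=0$ and $\nu(\gamma)=1$, and write
$a^0=a-\nu(a)\gamma$. Every facet other than $H$ contains $\gamma$, so
$a^0\in H$ for $a\in C$. Hence $C=H\times\R_{\geq0}\gamma$, and its faces
come in pairs $K\cap H\subset K$ with $K\supseteq G$.

If $\gamma$ satisfies (W2), then $\nu$ is integral and
$\Gamma_K+M_{K\cap H}=M_{K\cap H}\oplus\N\gamma$. Therefore
\[
 P_K:=O_K\cup O_{K\cap H}\cong O_{K\cap H}\times\C,
\]
with $s=\chi^\gamma$ as the last coordinate. The seminormalization of
$\Gamma$ is $\Gamma^+=\bigcup_J(M_J\cap\operatorname{relint}J)$, where
$J$ runs over all faces \cite[Chapter~2]{BG}. The map $X_{\Gamma^+}\to X$
is finite and bijective, hence a homeomorphism. Applying (W2) to each
pair of faces gives
\begin{equation}\label{eq:split}
 \Gamma^+=(\Gamma^+\cap H)\oplus\N\gamma.
\end{equation}

\begin{proposition}\label{prop:sufficient}
If \textup{(W1)--(W3)} hold, then the sets $P_K$ form a Whitney
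stratification of $X$. In particular, each of them lies in a stratum.
\end{proposition}

\begin{proof}
The $P_K$ are connected manifolds and satisfy the frontier condition.
Embed $X$ by the characters $\chi^a$, with $a$ in a finite generating
set. Fix faces $G\subseteq K\subsetneq L$ and a point $y_0\in P_K$. By
(B), and because $O_L$ is dense in $P_L$, it suffices to find vector
fields $\theta$ on $P_K\cup O_L$ with the following properties. They are
holomorphic and tangent on both pieces, they span $T_{y_0}P_K$, and
\[
 |\theta(p)-\theta(y)|\leq c|p-y|
 \qquad\text{for $p\in O_L$ and $y\in P_K$ near $y_0$.}
\]
The fields of the torus action are linear, so they satisfy this bound.
We add the field $\partial$ which is $\partial/\partial s$ on $P_K$ and
on $P_L$. This is the Demazure derivation
$\partial\chi^a=\nu(a)s^{\nu(a)-1}\chi^{a^0}$. Together these fields
span $T_{y_0}P_K$, and we must bound the components of $\partial$.

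The component $\partial\chi^a$ is zero on both pieces if $a\notin L$ or
$\nu(a)=0$. If $a\in K$, then $a^0\in M_{K\cap H}$. The component is then
the restriction of a function regular near $y_0$, and the bound holds.

Finally let $a\in L\setminus K$ with $\nu(a)\geq1$. The component
vanishes on $P_K$. By (W3),
\[
 a^0=\sum c_ib_i+e,\qquad c_i>0,\quad\sum c_i=1,\quad
 b_i\in\Gamma_H\setminus K,\quad e\in\R(K\cap H).
\]
Evaluating a linear form that supports the face $L$ shows that
$b_i\in L$. On $O_L$ we get
$|\chi^{a^0}|=|\chi^e|\prod|\chi^{b_i}|^{c_i}$. Here $|\chi^e|$ is a
product of real powers of absolute values of units at $y_0$, so it is
bounded near $y_0$. Each $\chi^{b_i}$ vanishes on $P_K$, so
$|\chi^{b_i}(p)|\leq c|p-y|$. This proves the bound. The last assertion
follows from (A).
\end{proof}

\begin{lemma}\label{lem:submersion}
Let $\gamma\in\Gamma_G\setminus F$. Suppose that every face $J$ with
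$\gamma\notin J$ lies in a face $J^+$ such that, along $O_J$, the variety
$X_{J^+}$ is smooth and $\chi^\gamma|_{X_{J^+}}$ is a submersion. Then
\textup{(W1)} and \textup{(W2)} hold, and $K\subseteq(K\cap H)^+$ for
every face $K\supseteq G$.
\end{lemma}

\begin{proof}
Write $\Gamma_{J^+}+M_J=M_J\oplus\N e_1\oplus\dots\oplus\N e_r$. The
function $\chi^\gamma$ vanishes to order exactly one along $O_J$, so
$\gamma\in e_i+M_J$ for some $i$. The smallest face $J'$ containing $J$
and $\gamma$ therefore satisfies
\begin{equation}\label{eq:join}
 J'\subseteq J^+,\qquad M_{J'}=M_J\oplus\Z\gamma.
\end{equation}

Let $\nu_1,\dots,\nu_l$ be the inner normals of the facets not containing
$\gamma$, scaled so that $\nu_i(\gamma)=1$. Since $\gamma\notin F$, we
have $l\geq1$. Suppose that $l\geq2$, and join relative interior points
of the first two facets by a segment. The minimum of the $\nu_i$ is
attained only by $\nu_1$ at one end and only by $\nu_2$ at the other.
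Hence it is attained at least twice at some point $a$ of the segment.

The point $a-\min_i\nu_i(a)\,\gamma$ belongs to $C$. It lies on at least
two facets, and on no facet containing $\gamma$. The smallest face $J$
containing it thus has codimension at least two, while $J'=C$. This
contradicts \eqref{eq:join}, so (W1) holds. The other assertions are
\eqref{eq:join} for $J=K\cap H$.
\end{proof}

\begin{proposition}\label{prop:wall}
Assume \textup{(W1)} and \textup{(W2)}, and suppose that \textup{(W3)}
fails for the face $K$. Let $x\in O_{K\cap H}$. In a suitable embedding
near $x$, there are points $y_j\in O_K$ tending to $x$ and numbers
$t_j\to0^+$ such that $t_j^{-1}(X-y_j)$ converges to an algebraic set.
One irreducible component of this set is a toric variety through the
origin which is not a cone.
\end{proposition}

\begin{proof}
The pair $K\cap H\subset K$ satisfies (W1) and (W2) with the same $H$ and
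$\gamma$. After localizing and translating, we may assume that $K=G$ and
$x=x_F$. Choose a finite set $A\subset\Gamma\setminus G$ which generates
$\Gamma$ together with $\Gamma_G=M_F\oplus\N\gamma$. This gives
coordinates $(u,s,z)$, where $u$ comes from a basis of $M_F$ and
$z=(\chi^a)_{a\in A}$.

Denote by a bar the projection to $\overline M=M/(M\cap\R G)$, a lattice
of rank $d$. The vectors $\bar a$, $a\in A$, are nonzero. Those with
$a\in H$ already generate the pointed cone $\overline C$. Consider the
polyhedron
\[
 \Pi=\{(\ell,\beta)\in\operatorname{Hom}(\overline M,\R)\times\R_{\geq0}:
 \ell(\bar a)+\beta\nu(a)\geq1\text{ for all }a\in A\}.
\]
It contains no line, and its recession cone is
$\overline C^\vee\times\R_{\geq0}$.

We claim that $\Pi$ has a vertex with $\beta>0$. Otherwise every point
of $\Pi$ would satisfy $\ell(\bar a)\geq1$ for all $a\in A$. But the
failure of (W3) gives $a_1\in A$ such that $\bar a_1$ lies outside
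$\conv(\overline{A\cap H})+\overline C$. Separation gives
$\ell\in\overline C^\vee$ with $\ell\geq1$ on $\overline{A\cap H}$ and
$\ell(\bar a_1)<1$. Then $(\ell,1)\in\Pi$, which proves the claim.

Let $(\ell,\beta)$ be such a vertex, and let $A_1\subseteq A$ index the
inequalities that are equalities there. The vectors $(\bar a,\nu(a))$,
$a\in A_1$, have rank $d+1$. Hence the $\bar a$, $a\in A_1$, have rank
$d$, and no linear form takes the value $1$ on all of them. Also, some
$a\in A_1$ has $\nu(a)\geq1$. Since $\ell$ is positive on
$\overline C\setminus0$, this forces $\beta<1$.

Choose an integer $q>0$ such that $q\ell$ and $p=q\beta$ are integral.
Put $y=(1,\tau^p,0)$ and $t=\tau^q$. Let $Z\subset\C^A$ be the fibre of
$X$ over $(u,s)=(1,1)$, which has pure dimension $d$. The set
$t^{-1}X_y$ is obtained from $Z$ by multiplying $z_a$ by
$\tau^{p\nu(a)-q}$. As $\tau\to0$, it converges to an algebraic set $Z_0$
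of pure dimension $d$.

Because $p<q$, for bounded $w$ the fibre over $y+tw$ is the translate of
$X_y$ by a torus element tending to the identity. It follows that
$t^{-1}(X-y)\to\C^{\dim G}\times Z_0$.

For each character $\lambda\colon\overline M\to\C^*$, the point
$(\tau^{q\ell(\bar a)}\lambda(\bar a))_{a\in A}$ lies in $Z$. Thus $Z_0$
contains the point with coordinates $\lambda(\bar a)$ for $a\in A_1$ and
$0$ otherwise. The closure of these points is a toric variety of
dimension $d$ through the origin, hence a component of $Z_0$. It is not
a cone, because no linear form equals $1$ on all the $\bar a$,
$a\in A_1$. Its product with $\C^{\dim G}$ is the required component.
\end{proof}

\begin{example}
Let $X$ be parametrized by $(s,v^3,v^4,sv^2)$. Take $F=0$, and let $G$
correspond to the $s$-axis. Conditions (W1) and (W2) hold, while (W3)
fails because $2<3$. The vertices of $\Pi$ are $(1/2,0)$ and
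$(1/3,1/3)$. Rescaling by $\tau^{-3}$ around $(\tau,0,0,0)$ produces the
cylinder over the cusp $(v^3,0,v^2)$.

If we replace $sv^2$ by $sv^5$, all three conditions hold, and the whole
$s$-axis is a stratum. The analytic type is nevertheless not constant
along it, since the origin is the only point where the surface is not
Cohen--Macaulay.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
Sufficiency is Proposition~\ref{prop:sufficient}. Conversely, suppose
that a stratum $S_0$ contains $O_F$ and $O_G$. Since $S_0$ is smooth,
$\Gamma_G=M_F\oplus\N\gamma$ for some $\gamma$, and $s=\chi^\gamma$ is a
submersion on $S_0$ at $x_F$. Whitney's condition (a) shows that $s$ is
a submersion on every stratum near $x_F$. By the torus action, this
holds everywhere.

Lemma~\ref{lem:submersion} now applies, with $J^+$ the top face of the
stratum containing $O_J$. It gives (W1) and (W2), and shows that each
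$P_K$ lies in a stratum. If (W3) failed, Proposition~\ref{prop:wall}
would contradict Lemma~\ref{lem:hironaka}, since the components of a
cone are cones.

For the last assertion, join a face to the top face of its stratum by a
chain of adjacent faces.
\end{proof}

\section{Varieties bi-Lipschitz homeomorphic to a cone}
\label{sec:cones}

We prove Theorem~\ref{thm:cone} by comparing the tangent cones of $W$ at
the origin and at infinity. The degree of a cone is the first of a
sequence of discriminants. Their alternating product is a topological
invariant, and none of them can decrease from the origin to infinity.

We write $IC$ for Deligne's middle-perversity complex, over $\Z$ or $\Q$,
normalized to be the constant sheaf on the smooth locus. It is a
topological invariant. Among constructible complexes with this
normalization, it is characterized by conditions on the loci where the
cohomology of its stalks and costalks is nonzero; see
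\cite[Section~4]{GM} and \cite[Section~V.4]{Bo}. Over $\Q$ we use the hard
Lefschetz theorem and the Hodge--Riemann relations \cite{Sai}. A star
denotes removal of the origin.

Let $V$ be an irreducible projective variety of dimension $m$, with
hyperplane class $\eta$ and affine cone $\widehat V$. The projection
$\pi\colon\widehat V^*\to V$ gives the Gysin sequence
\begin{equation}\label{eq:gysin}
 \cdots\to IH^{i-2}(V)\xrightarrow{\eta}IH^i(V)\xrightarrow{\pi^*}
 IH^i(\widehat V^*)\xrightarrow{\pi_*}IH^{i-1}(V)\to\cdots.
\end{equation}
For $i\leq m$, let $P^i(V)\subseteq IH^i(V,\Q)$ be the primitive part. By
hard Lefschetz, $\pi^*$ and $\pi_*$ give isomorphisms
\[
 P^i(V)\cong IH^i(\widehat V^*,\Q),\qquad
 IH^{2m+1-i}(\widehat V^*,\Q)\cong\eta^{m-i}P^i(V).
\]
The image of $IH^i(\widehat V^*,\Z)$ is thus a lattice in $P^i(V)$. Let
$\delta_i(V)$ be the absolute value of the discriminant of the form
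$Q_V(a,b)=\langle\eta^{m-i}a,b\rangle$ on this lattice. In particular
$\delta_0(V)=\deg V$.

\begin{lemma}\label{lem:disc}
The product $\prod_{i=0}^m\delta_i(V)^{(-1)^i}$ depends only on the
homeomorphism type of the pair $(\widehat V,0)$.
\end{lemma}

\begin{proof}
Give $P^i(V)\otimes\R$ the Haar measure for which its lattice has
covolume one. Transport these measures to all terms of \eqref{eq:gysin},
using the Lefschetz decomposition and the two isomorphisms above. They
are compatible with the exact sequence. Hence the alternating product,
over the integral terms, of the covolume divided by the order of the
torsion subgroup equals one. Each $IH^i(V,\Z)$ occurs twice with
opposite signs, and so cancels.

Let $e_i$ be the absolute determinant of the rational intersection
pairing of the link, taken on the integral lattices in degrees $i$ and
$2m+1-i$. The formula
$\langle\pi^*a,b\rangle=\pm\langle a,\pi_*b\rangle$ shows that the second
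lattice has covolume $e_i/\delta_i(V)$. Therefore
\[
 \prod_{i=0}^m\delta_i(V)^{(-1)^i}
 =\prod_{i=0}^me_i^{(-1)^i}\cdot
 \prod_j\bigl|IH^j(\widehat V^*,\Z)_{\mathrm{tors}}\bigr|^{(-1)^j},
\]
and the right-hand side is a topological invariant.
\end{proof}

\begin{example}
Embed $V=\PP^1\times\PP^1$ in coprime bidegree $(a,b)$, as in
\cite{BFSV}. The link is always $S^2\times S^3$. The degree
$\delta_0=2ab$ varies, and it is compensated by $\delta_2=1/(2ab)$.
\end{example}

Now let $\phi\colon\Sigma\to W$ be as in Theorem~\ref{thm:cone}, with
$\dim W=m+1\geq1$. By (D), $W$ is irreducible. Its volume in a ball of
radius $r$ is $O(r^{2m+2})$, so it is algebraic by Stoll's theorem
\cite{St}. Let $W_0$ and $W_\infty$ be the limits of $t^{-1}W$ as $t\to0$
and $t\to\infty$. Lemma~\ref{lem:ascoli}, applied to
$\phi_t(v)=\phi(tv)/t$, shows that both cones are bi-Lipschitz
homeomorphic to $\Sigma$ by maps fixing $0$. In particular they are
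irreducible.

Let $\widetilde W$ be the closure of $W^*$ in the blow-up of $\PP^N$ at
$0$. The exceptional divisor and the hyperplane at infinity cut out
disjoint Cartier divisors on $\widetilde W$. We denote their supports by
$E=\PP W_0$ and $D=\PP W_\infty$, and their classes by $[E]$ and $[D]$.

\begin{lemma}\label{lem:ends}
The following statements hold, as do their analogues for $D$ and
$W_\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Over $\Q$ one has $IC_{\widetilde W}|_E\cong IC_E$. The induced map
$r_E\colon IH^i(\widetilde W)\to IH^i(E)$ is a morphism of Hodge
structures, and $\langle[E]a,b\rangle=\langle r_Ea,r_Eb\rangle$.
\item There is an isomorphism $IH^i(W^*,\Z)\cong IH^i(W_0^*,\Z)$. Over
$\Q$, it turns restriction from $\widetilde W$ into $\pi^*r_E$.
\item The restriction $IH^i(\widetilde W\setminus D,\Q)\to IH^i(E,\Q)$ is
bijective.
\end{enumerate}
\end{lemma}

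\begin{proof}
Let $\mathcal W$ be the closure of $\{(v,t):tv\in W^*\}$ in
$(\C^N\setminus0)\times\C$. It is a $\C^*$-bundle over
$\widetilde W\setminus D$, and the exceptional divisor pulls back to
$t=0$. Let $\Psi$ be the complex of nearby cycles of the integral
$IC_{\mathcal W}$ with respect to $t$. It lives on $W_0^*$.

Choose $t_j\to0^+$ so that $\phi_{t_j}$ converges to
$\phi_0\colon\Sigma\to W_0$. Let $v=\phi_0(u)\neq0$. For
$\varepsilon_1\ll\dots\ll\varepsilon_4\ll1$ and large $j$, we have
\begin{multline*}
 \phi_{t_j}(\Sigma\cap B(u,\varepsilon_1))\subseteq
 t_j^{-1}W\cap B(v,\varepsilon_2)\\
 \subseteq\phi_{t_j}(\Sigma\cap B(u,\varepsilon_3))\subseteq
 t_j^{-1}W\cap B(v,\varepsilon_4).
\end{multline*}
Both composites of two consecutive inclusions induce isomorphisms on
$IH$ and on $IH_c$, by the local conic structure and the Milnor
fibration. Hence all three inclusions do. The stalk and costalk of
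$\Psi$ at $v$ therefore have the same cohomology as those of $IC_\Sigma$
at $u$, and so as those of $IC_{W_0}$ at $v$.

In particular, the natural map $\Z\to\Psi$ is an isomorphism on the
smooth locus of $W_0^*$. The general Milnor fibre thus has one sheet, and
the exceptional divisor has multiplicity one along $E$. The
characterization of $IC$ gives $\Psi\cong IC_{W_0^*}$ over $\Z$.

Pass to rational coefficients. The monodromy $T$ of $\Psi$ is the
identity on the smooth locus, hence everywhere. For an intersection
complex, $\mathrm{can}$ is surjective and $\mathrm{var}$ is injective.
Their composite is $T-1=0$, so the vanishing cycles are zero. This gives
$IC_{\widetilde W}|_E\cong IC_E$. Both the Hodge module structure and the
duality pairing of this simple complex are determined on a dense open
set, where they are the usual ones. This proves (i).

By \cite{V2}, $H^i(W_0^*,\Psi)$ is the direct limit of $IH^i(U\setminus E)$
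over the neighbourhoods $U$ of $E$. The sets
$\phi(\Sigma^*\cap B(0,r))$ are cofinal among the $U\setminus E$, and
restriction from $W^*$ to each of them is an isomorphism. This proves
(ii). For (iii), compare the long exact sequences with supports in $E$
for $\widetilde W\setminus D$ and for $U$. Then pass to the limit and
apply the five lemma.

For $D$ the argument is the same, with the family
$\{(v,t):v\in tW^*\}$ and the sets $\phi(\Sigma\cap\{|u|>r\})$.
\end{proof}

\begin{proposition}\label{prop:monotone}
One has $\delta_i(D)\geq\delta_i(E)$ for $0\leq i\leq m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ends}(ii), both $P^i(E)$ and $P^i(D)$ are identified
with $IH^i(W^*,\Q)$, and their lattices correspond. Consider the Hodge
substructure
\[
 \mathcal A=r_E^{-1}P^i(E)\cap r_D^{-1}P^i(D)\subseteq IH^i(\widetilde W,\Q).
\]
The open sets $\widetilde W\setminus D$ and $\widetilde W\setminus E$
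cover $\widetilde W$ and meet in $W^*$. By Mayer--Vietoris and
Lemma~\ref{lem:ends}(iii), $\mathcal A$ maps onto $IH^i(W^*,\Q)$. Hence
the identification $P^i(E)\cong P^i(D)$ respects Hodge structures.

For rational $0<c<1$, the class $\omega=[D]-c[E]$ is ample. We have
$[D][E]=0$, $[D]|_D=\eta$ and $[E]|_E=-\eta$. Therefore, for $l\geq0$,
\begin{equation}\label{eq:omega}
 \langle\omega^{l+1}a,b\rangle
 =\langle\eta^lr_Da,r_Db\rangle-c^{l+1}\langle\eta^lr_Ea,r_Eb\rangle.
\end{equation}
Taking $l=m-i+1$ shows that the classes in $\mathcal A$ are primitive for
$\omega$. Taking $l=m-i$ shows that their Lefschetz form is
$Q_D-c^{m-i+1}Q_E$.

Twist the three forms by the Weil operator and by the usual sign, which
depends only on $i$. By the Hodge--Riemann relations, $Q_D$ and $Q_E$
become positive definite symmetric forms $q_D$ and $q_E$, and
$q_D\geq c^{m-i+1}q_E$. The Weil operator has determinant $\pm1$. Taking
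determinants on the common lattice and letting $c\to1$ proves the
inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
For $i\leq m$, the group $IH^i(\Sigma^*,\Q)$ is the local intersection
cohomology at the vertex. By hypothesis, $P^i(E)$ and $P^i(D)$ therefore
vanish for odd $i$. Lemma~\ref{lem:disc} gives
\[
 \prod_{i\text{ even}}\delta_i(D)=\prod_{i\text{ even}}\delta_i(E).
\]
By Proposition~\ref{prop:monotone}, the factors agree one by one. In
particular $\deg D=\deg E$, so $([D]-[E])^{m+1}=0$. The class $[D]-[E]$
is the pull-back of the hyperplane class under the projection
$\widetilde W\to\PP^{N-1}$ from the origin. This projection is thus not
generically finite, and $W$ is a union of lines through the origin.
\end{proof}

\section{Homeomorphisms of toric varieties}
\label{sec:maps}

We prove Theorem~\ref{thm:lip} by descending induction on the dimension
of the strata. Let $h\colon X\to X'$ be a homeomorphism, where $X$ has
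toric singularities, and assume that
\begin{equation}\label{eq:induction}
 h(X^{(l)})=X'^{(l)}\qquad\text{for all }l\geq k.
\end{equation}
Then $h$ matches the strata of dimension greater than $k$. We must
compare the strata through a point $x\in X^{(k)}$ and through $h(x)$. By
(A), we may assume that $X$ is a neighbourhood of $x=x_F$ in $X_\Gamma$,
where $F$ is the smallest face.

Suppose that $X^{(k)}$ is smooth of dimension $k$ at $x$. Since it is a
union of orbit closures through $x$, we then have
\begin{equation}\label{eq:smooth}
 X_\Gamma^{(k)}=X_G,\qquad
 \Gamma_G=M_F\oplus\N\gamma_1\oplus\dots\oplus\N\gamma_r
\end{equation}
for a face $G$ of dimension $k$. Let $F_i$ be the face generated by $F$
and $\gamma_1,\dots,\gamma_i$. As before, we use coordinates
$(u,s_1,\dots,s_r,z)$, where $z=(\chi^a)_{a\in A}$ and $X_G=\{z=0\}$. The
first step is purely topological.

\begin{lemma}\label{lem:top}
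Assume \eqref{eq:induction} and \eqref{eq:smooth}, and suppose that
$h(x)$ lies in a stratum of dimension $k$. Then each pair
$F_{i-1}\subset F_i$ satisfies \textup{(W1)} and \textup{(W2)}. Each of
the associated sets $P_K$ lies either in $X_G$ or in a stratum of
dimension greater than $k$.
\end{lemma}

\begin{proof}
Put $s=s_i$. Let $\iota\colon S\to X_\Gamma$ be the inclusion of a
stratum of dimension greater than $k$, with top face $L$. By (C) at
$h(x)$, the sheaves $(R^q\iota_*\Z)|_{X_G}$ are locally constant near
$x$. By the torus action, they are locally constant on all of $X_G$.

Let $\rho\colon S\to X_G$ forget $z$. Some one-parameter subgroup fixes
$X_G$ and has positive weights on $z$. For open $U\subseteq X_G$, it shows
that the inclusion of $\rho^{-1}(U)\cap\{|z|<\varepsilon\}$ in
$\rho^{-1}(U)$ is a homotopy equivalence. The sheaves above are
therefore the $R^q\rho_*\Z$.

Let $\Delta$ be a small disc around $1$. The inclusion
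$X_G\cap s^{-1}(\Delta)\subset X_G$ is a homotopy equivalence, so the
Leray spectral sequence gives
\[
 H^*(S,\Z)\xrightarrow{\ \sim\ }H^*(S\cap s^{-1}(\Delta),\Z).
\]
Thus the manifold $S\cap s^{-1}(\Delta)$ is nonempty and connected, and so
is its Zariski open part $O_L\cap s^{-1}(\Delta)$. Hence $\gamma_i$ is a
primitive element of $M_L$. The torus action then identifies
$S^\circ=S\setminus s^{-1}(0)$ with $S_1\times\C^*$, where
$S_1=S\cap s^{-1}(1)$. Moreover $H^*(S,\Z)\to H^*(S_1,\Z)$ is bijective.

Let $\mathcal D$ be the set of irreducible components of
$S\cap s^{-1}(0)$. Consider the exact sequence
\[
 H^1(S,\Z)\to H^1(S^\circ,\Z)\to\Z^{\mathcal D}\to H^2(S,\Z)\to
 H^2(S^\circ,\Z).
\]
The last map is injective. The cokernel of the first is infinite cyclic,
generated by the winding class of $s$. Therefore $\Z^{\mathcal D}$ is
freely generated by $\operatorname{div}(s)$, which is thus a reduced
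prime divisor. It is invariant in the smooth toric variety $S$, hence
smooth. So $s|_S$ is a submersion along its zero set.

Now apply Lemma~\ref{lem:submersion} to $F_{i-1}\subset F_i$. Take
$J^+=G$ if $J\subseteq G$, and otherwise take the top face of the stratum
containing $O_J$.
\end{proof}

From now on $h$ is bi-Lipschitz. Toric varieties have no odd local
intersection cohomology \cite{Fi}. This includes the non-normal ones,
whose intersection complex is the direct image of that of the
normalization. Theorem~\ref{thm:cone} therefore applies whenever
$\Sigma$ or $W$ is toric.

\begin{proposition}\label{prop:down}
Assume \eqref{eq:induction}. If $h(x)$ lies in a stratum of dimension
$k$, then so does $x$.
\end{proposition}

\begin{proof}
By (D) we have \eqref{eq:smooth}, so Lemma~\ref{lem:top} applies. Suppose
that (W3) fails for a pair $F_{i-1}\subset F_i$ and a face $K$. Apply
Proposition~\ref{prop:wall} at a point $p\in O_{K\cap H}$ close to $x$.
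It gives $y_j\to p$ and $t_j\to0^+$ such that the limit of
$t_j^{-1}(X-y_j)$ has a toric component $W$ through $0$ which is not a
cone.

By Lemma~\ref{lem:top} and \eqref{eq:induction}, the points $h(y_j)$
eventually lie in the stratum of $h(p)$. By Lemma~\ref{lem:hironaka},
the sets $t_j^{-1}(X'-h(y_j))$ converge to an algebraic cone.
Lemma~\ref{lem:ascoli} and (D) give a bi-Lipschitz homeomorphism, fixing
$0$, between $W$ and a component of this cone. This contradicts
Theorem~\ref{thm:cone}.

Hence (W3) holds for all the pairs. By Theorem~\ref{thm:strata}, $x$ lies
in the stratum of $O_G$, which has dimension $k$.
\end{proof}

\begin{proposition}\label{prop:up}
Assume \eqref{eq:induction}. If $x$ lies in a stratum of dimension $k$,
then so does $h(x)$.
\end{proposition}

\begin{proof}
Here \eqref{eq:smooth} holds and $X_G$ is a stratum. By (D),
$Y'=X'^{(k)}$ is smooth at $h(x)$. Choose coordinates in which $Y'$ is
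linear and $h(x)=0$. We check the hypothesis of
Proposition~\ref{prop:test} for $X'$.

Fix an arc $y'(\tau)$ in $Y'$, an integer $m\geq1$, and a stratum $S'$ of
dimension greater than $k$. Put $t_j=j^{-m}$, $y'_j=y'(1/j)$ and
$y_j=h^{-1}(y'_j)$. By Lemma~\ref{lem:hironaka} and \eqref{eq:open},
there are limits
\[
 t_j^{-1}(X-y_j)\to\Lambda=\C^k\times\Lambda_0,\qquad
 t_j^{-1}(X'-y'_j)\to\Lambda'.
\]
Pass to a subsequence along which the rescalings of $h$ converge to a
bi-Lipschitz map $h_0\colon\Lambda\to\Lambda'$. Put
$\overline M=M/(M\cap\R G)$. The torus
$T=\operatorname{Hom}(\overline M,\C^*)$ fixes $X_G$ pointwise and acts on
$\Lambda_0$.

\emph{The torus $T$ has finitely many orbits on $\Lambda_0$.} Let $Z$ be
the fibre of $X_\Gamma$ over the identity of $O_G$. It contains a dense
finite union of $T$-orbits. Move this base point to $x$ along a
one-parameter subgroup. Lemma~\ref{lem:hironaka} then exhibits
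$\Lambda_0$ as the limit of the translates of $Z$ by a one-parameter
subgroup of $(\C^*)^A$.

For $I\subseteq A$, let $d_I$ be the rank of the image of $I$ in
$\overline M$. The projection of $Z$ to $\C^I$ has dimension $d_I$, so
that of $\Lambda_0$ has dimension at most $d_I$. But every point with
support $I$ has a $T$-orbit of dimension $d_I$. Hence there are finitely
many orbits with each support. The connected group of scalars permutes
the orbits, so it preserves each of them. The orbit closures of
$\C^k\times T$ in $\Lambda$ are therefore toric cones.

\emph{The function $(\sigma1_{\overline{S'}})\circ h_0$ is invariant under
$\C^k\times T$.} Put $Z_j=t_j^{-1}(h^{-1}(\overline{S'})-y_j)$. By
\eqref{eq:euler} and Lemma~\ref{lem:betti}, it is enough to prove the
invariance of the functions $b_i(\mathbf Z,\cdot)$. We use three kinds of
homeomorphisms of $X_\Gamma$.

First, the elements of $T$ are unchanged by the rescaling. Second, let
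$\theta$ be a vector field of the full torus action. The rescalings of
$\exp(t_j\theta)$ converge to translation by $\theta(x)$, and these
vectors fill the $u$-directions.

Third, by Theorem~\ref{thm:strata}, the pair
$F\subset F+\R_{\geq0}\gamma_i$ satisfies (W1)--(W3). By \eqref{eq:split},
the translation $s_i\mapsto s_i+ct_j$ defines a homeomorphism of
$X_\Gamma$. It preserves the strata by Proposition~\ref{prop:sufficient}.
It fixes $u$ and the other $s_l$, and it changes $z_a$ by
\[
 \bigl((s_i+ct_j)^{\nu(a)}-s_i^{\nu(a)}\bigr)\chi^{a^0}.
\]
The function $\chi^{a^0}$ is continuous and vanishes at $x$, so this
change is $o(t_j)$ at points tending to $x$. The rescaled maps thus
converge to translation by $c$ in the $s_i$-direction.

In each case, the rescaled maps and their inverses converge uniformly on
bounded sets. Each map is joined to the identity by a stratum-preserving
isotopy that keeps the points concerned close to $x$. The rescaled maps
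therefore preserve $Z_j$ on bounded sets, and Lemma~\ref{lem:betti} gives
the invariance.

\emph{Conclusion.} Let $R\subseteq\Lambda'$ be a constructible set such
that $h_0^{-1}(R)$ is a union of orbits. By (D), each irreducible
component of $\overline R$ is the image of an orbit closure. It is thus a
cone by Theorem~\ref{thm:cone}. By induction on the dimension,
$\overline R\setminus R$ is a cone, and hence so is $R$.

Applying this to the level sets of $\sigma1_{\overline{S'}}$ shows that
this function is invariant under scalars. By
Proposition~\ref{prop:test}, all the pairs $(S',Y')$ satisfy (b) at
$h(x)$. The same argument applies at the nearby points of $Y'$. So $Y'$
and the strata of larger dimension form a Whitney stratification near
$h(x)$, with the frontier condition inherited from $X$. By (A), $h(x)$
lies in a stratum of dimension $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
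We may assume that $X$ is connected, so that $X$ and $X'$ have the same
pure dimension $n$. Then \eqref{eq:induction} holds for $k=n$. If it
holds for $k$, Propositions~\ref{prop:down} and~\ref{prop:up} show that
it holds for $k-1$. Thus $h$ matches all the sets
$X^{(k)}\setminus X^{(k-1)}$, and hence their connected components.
\end{proof}

\subsection{Seminormal toric varieties}

When $\Gamma=\Gamma^+$, neither the metric nor Theorem~\ref{thm:cone} is
needed to compare two toric varieties.

\begin{proof}[Proof of Corollary~\ref{cor:sn}]
Suppose that an adjacent pair $F\subset G$ satisfies (W1) and (W2). After
localizing at $F$, formula \eqref{eq:split} gives
$\Gamma=\Gamma_H\oplus\N\gamma$. Hence (W3) holds and
$X_\Gamma\cong X_H\times\C$. The germs along $O_F$ and $O_G$ are then
isomorphic. By Theorem~\ref{thm:strata}, the analytic type is constant on
each stratum.

Next we find a substitute for (D). Suppose that $X_\Gamma^{(k)}$ is a
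topological $2k$-manifold near $x_F$, where $F$ is the smallest face. By
the torus action it is a manifold everywhere. A closed set of real
codimension two cannot separate a manifold locally, so all its germs are
irreducible. It is therefore a single unibranch $X_G$, which is normal
because it is seminormal.

If $X_G$ were singular, then along a singular orbit of maximal dimension
it would be the product of a torus and a normal affine toric variety $Z$
with an isolated singular fixed point. The punctured variety $Z^*$ would
have the cohomology of a sphere of dimension at least three. But
$\operatorname{Cl}(Z)$ injects into $H^2(Z^*,\Z)$. So
$\operatorname{Cl}(Z)=0$ and $Z$ is smooth, a contradiction. Thus
\eqref{eq:smooth} holds.

Lemma~\ref{lem:top} and Theorem~\ref{thm:strata} now give
Proposition~\ref{prop:down} for an arbitrary homeomorphism. If both
spaces are seminormal and toric, we apply it to $h$ and to $h^{-1}$ and
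induct as before. This proves the first assertion.

Finally, a locus of constant local topological type is a union of strata,
and by the first assertion they all have the same dimension. These strata
are therefore its connected components.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} I.~Arzhantsev and I.~Bazhov, \emph{On orbits of the
automorphism group on an affine toric variety}, Cent. Eur. J. Math.
\textbf{11} (2013).

\bibitem{BFLS} L.~Birbrair, A.~Fernandes, D.~T.~L\^e, and J.~E.~Sampaio,
\emph{Lipschitz regular complex algebraic sets are smooth}, Proc. Amer.
Math. Soc. \textbf{144} (2016).

\bibitem{BFSV} L.~Birbrair, A.~Fernandes, J.~E.~Sampaio, and
M.~Verbitsky, \emph{Multiplicity of singularities is not a bi-Lipschitz
invariant}, Math. Ann. \textbf{377} (2020).

\bibitem{Bo} A.~Borel et al., \emph{Intersection cohomology},
Birkh\"auser, 1984.

\bibitem{BB} V.~Borovik and C.~Briand, \emph{Degenerating discriminants},
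arXiv:2607.17966.

\bibitem{BS} J.-P.~Brasselet and M.-H.~Schwartz, \emph{Sur les classes de
Chern d'un ensemble analytique complexe}, Ast\'erisque \textbf{82--83}
(1981).

\bibitem{BG} W.~Bruns and J.~Gubeladze, \emph{Polytopes, rings, and
$K$-theory}, Springer, 2009.

\bibitem{EHT} B.~El Hilany, M.~Helmer, and E.~Tsigaridas,
\emph{Stratification of projection maps from toric varieties},
arXiv:2408.08991.

\bibitem{BFS} J.~Fern\'andez de Bobadilla, A.~Fernandes, and
J.~E.~Sampaio, \emph{Multiplicity and degree as bi-Lipschitz invariants
for complex sets}, J. Topol. \textbf{11} (2018).

\bibitem{Fi} K.-H.~Fieseler, \emph{Rational intersection cohomology of
projective toric varieties}, J. Reine Angew. Math. \textbf{413} (1991).

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, and A.~V.~Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem{GT} A.~Giles Flores and B.~Teissier, \emph{Local polar varieties
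in the geometric study of singularities}, Ann. Fac. Sci. Toulouse Math.
(6) \textbf{27} (2018), 679--775.

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Intersection homology
II}, Invent. Math. \textbf{72} (1983).

\bibitem{Hi} H.~Hironaka, \emph{Normal cones in analytic Whitney
stratifications}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem{Ma} J.~Mather, \emph{Notes on topological stability}, Bull.
Amer. Math. Soc. \textbf{49} (2012).

\bibitem{MT} Y.~Matsui and K.~Takeuchi, \emph{A geometric degree formula
for $A$-discriminants and Euler obstructions of toric varieties}, Adv.
Math. \textbf{226} (2011).

\bibitem{NP} W.~D.~Neumann and A.~Pichon, \emph{Lipschitz geometry of
complex surfaces: analytic invariants and equisingularity},
arXiv:1211.4897.

\bibitem{Pr} D.~Prill, \emph{Cones in complex affine space are
topologically singular}, Proc. Amer. Math. Soc. \textbf{18} (1967).

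\bibitem{Sab} C.~Sabbah, \emph{Quelques remarques sur la g\'eom\'etrie
des espaces conormaux}, Ast\'erisque \textbf{130} (1985).

\bibitem{Sai} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS
\textbf{24} (1988); \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26}
(1990).

\bibitem{Sam} J.~E.~Sampaio, \emph{Bi-Lipschitz homeomorphic subanalytic
sets have bi-Lipschitz homeomorphic tangent cones}, Selecta Math.
\textbf{22} (2016).

\bibitem{St} W.~Stoll, \emph{The growth of the area of a transcendental
analytic set I, II}, Math. Ann. \textbf{156} (1964).

\bibitem{Te} B.~Teissier, \emph{Vari\'et\'es polaires II}, Algebraic
geometry (La R\'abida, 1981), Lecture Notes in Math. \textbf{961},
Springer, 1982.

\bibitem{V1} J.-L.~Verdier, \emph{Stratifications de Whitney et
th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976).

\bibitem{V2} J.-L.~Verdier, \emph{Sp\'ecialisation de faisceaux et
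monodromie mod\'er\'ee}, Ast\'erisque \textbf{101--102} (1983).

\bibitem{Wl} J.~W\l odarczyk, \emph{Toroidal varieties and the weak
factorization theorem}, Invent. Math. \textbf{154} (2003).

\end{thebibliography}

\end{document}
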